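\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}
\newcommand{\Sol}{\mathcal S}
\newcommand{\Rot}{\mathsf R}
\newcommand{\Wt}{\mathcal W}
\newcommand{\Ker}{\mathcal K}

\title{Admissible ladder operators of arbitrary order and classification of
superintegrable oscillator and Coulomb systems in polar coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, in all orders, the Schr\"odinger operators with compact resolvent
that have a generalized ladder operator respecting their boundary conditions.
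The potential is smooth on an open interval, and nothing is assumed about it at
the ends. Such a ladder exists exactly when, apart from finitely many levels,
the eigenvalues are the squares of an arithmetic progression and the norming
constants form a well-poised product of Gamma functions. Every positive datum
of this kind that satisfies two necessary inequalities belongs to a unique
operator, which we construct from one Fredholm determinant and finitely many
Darboux steps. We deduce the complete list of polar-separable oscillator and
Coulomb Hamiltonians, with positive angular part obeying Weyl's law, whose bound
states carry an additional differential symmetry of any order. Their spectra are
those of the Tremblay--Turbiner--Winternitz and Post--Winternitz systems up to
finitely many radial towers. At order four and for fixed nonresonant real
parameters, at most $64$ Painlev\'e VI Hamiltonians occur. Among them are
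pole-free potentials built from nonclassical transcendents whose spectrum is
exactly that of P\"oschl and Teller.
\end{abstract}

\noindent\textbf{Keywords:} quantum superintegrability; ladder operators;
Painlev\'e VI; inverse spectral theory; Fredholm determinants.

\smallskip
\noindent\textbf{MSC 2020:} 81R12; 34A55; 34M55; 34L40.

\section{Introduction}

Painlev\'e transcendents appear in quantum superintegrable systems as soon as
an integral of order greater than two is allowed \cite{gravel,mw}. For
separation in polar coordinates, the sixth transcendent was found at third order
by Tremblay and Winternitz \cite{tw} and, with all four parameters, at fourth
order by Escobar-Ruiz, L\'opez Vieyra and Winternitz \cite{elw}. Higher orders
were investigated in Ref.~\cite{ewy}. These exotic potentials extend the
trigonometric families of Tremblay, Turbiner and Winternitz (TTW) \cite{ttw} and
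of Post and Winternitz (PW) \cite{pw}. A main reason for seeking them is the
expectation that the additional symmetry determines the spectrum
\cite{tempesta}.

Marquette and Parr \cite{parr} have identified the mechanism behind the
polar examples. The angular operator $M=-\partial_\theta^2+V(\theta)$ has ladder
operators $J_\pm$ that shift $N=\sqrt M$ by $\pm2k$, and their products with
radial shifts are integrals of motion. They solve the ladder equations up to
order four, obtaining the P\"oschl--Teller and Painlev\'e VI potentials, and find
in each case
\begin{equation}
 J_+J_-=\Phi(N)=\prod_{j=1}^{\mu}\bigl[k^2\rho_j^2-(N-k)^2\bigr],
 \label{eq:Phi}
\end{equation}
where $\mu$ is the order. Marquette and Post \cite{post} determine the symmetry
algebras of the fourth-order systems and their finite-dimensional modules.

Both papers stress that these results are formal. A solution of the determining
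equations may have poles in the physical interval, and a ladder operator may
destroy the boundary conditions. Spectra were obtained for rational solutions,
where the eigenfunctions involve exceptional Jacobi polynomials
\cite{parr,ritter}. It was left open which transcendental potentials have bound
states on which the symmetry acts, and what their spectra are.

We answer this question for every order. Instead of integrating the nonlinear
determining equations, we translate the existence of a ladder into a first-order
difference equation for the spectral measure and solve the inverse spectral
problem. The outcome is an explicit parametrization of all solutions
(Theorem~\ref{th:main}), in which the numbers $\rho_j$ of \eqref{eq:Phi} become
the arguments of Gamma functions. We then show that any differential symmetry
that mixes the separated bound states of the two-dimensional system produces
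such a ladder, so that the list is complete in two dimensions as well
(Theorem~\ref{th:2d}).

Several ideas used here have a history. Veselov and Shabat \cite{vs} related
ordinary ladder operators to Painlev\'e equations and to spectra made of
arithmetic progressions. The passage from a first-order equation for a weight to
a Painlev\'e equation is familiar for semiclassical orthogonal polynomials
\cite{magnus}, and the Liouville argument of Section~\ref{sec:suff} follows the
pattern of discrete Riemann--Hilbert problems \cite{borodin}. Other Fredholm
determinants and Krein systems governed by Painlev\'e VI occur in
Refs.~\cite{bd,burnol}. Our construction uses the method of Gelfand and Levitan
\cite{gl} in the isospectral form of P\"oschel and Trubowitz \cite{pt}, and
uniqueness is taken from Eckhardt \cite{eck}.

Sections~\ref{sec:setup} and \ref{sec:main} contain the definitions and the
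classification theorem, which is proved in
Sections~\ref{sec:nec}--\ref{sec:exist}. Section~\ref{sec:2d} treats the
two-dimensional systems. Section~\ref{sec:pvi} gives explicit families and the
application to Painlev\'e VI, and Section~\ref{sec:end} concludes.

\section{Formal and Admissible Ladder Operators}
\label{sec:setup}

We first define ladder operators in a way that needs no choice of square root,
and then attach spectral data to $M$.

Throughout, $I$ is an open interval, bounded or not, and $V\in C^\infty(I)$ is
real. The operator $M$ is a self-adjoint realization of $-\partial_\theta^2+V$ in
$L^2(I)$ with separated boundary conditions and compact resolvent. We write
$E=\nu^2$, let $\Sol(\nu)$ be the space of solutions of $-f''+Vf=\nu^2f$, and put
\[
 \Lambda=\{\nu\in\mathbb C:\ \nu^2\in\operatorname{spec}M\},
 \qquad W(f,g)=fg'-f'g .
\]
A \emph{left solution} is one that is square integrable near the left end and
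satisfies the boundary condition there, if there is one. Right solutions are
defined likewise. Each kind forms a line in $\Sol(\nu)$, and the two lines
coincide exactly when $\nu\in\Lambda$.

\begin{definition*}
A \emph{ladder} of step $2k>0$ is a nonzero expression
$J(\nu)=F(\theta,\nu)+G(\theta,\nu)\partial_\theta$, where $F,G$ are polynomials
in $\nu$ with real smooth coefficients, such that
$J(\nu)\Sol(\nu)\subset\Sol(\nu+2k)$ for all $\nu\in\mathbb C$. Its \emph{order} is
$\mu=\max(\deg F,1+\deg G)$. It is \emph{primitive} if $J(\nu)\ne0$ for every
$\nu$. It is \emph{admissible} if it maps left solutions to left solutions and
right solutions to right solutions.
\end{definition*}

The operators of Ref.~\cite{parr} are $J_\pm=J(\pm N)$. We do not assume that
$J_+J_-$ is a function of $N$. Every ladder is a real polynomial in $\nu$ times a
primitive one. Proposition~\ref{pr:weak} will show that, under Weyl's law, a
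single infinite chain of bound states already implies admissibility.

The ladder condition is equivalent to
\[
 2F'+G''=-4k(\nu+k)G,\qquad F''+2(V-\nu^2)G'+V'G=-4k(\nu+k)F .
\]
The coefficients $F_0$ of $\nu^\mu$ in $F$ and $G_0$ of $\nu^{\mu-1}$ in $G$
therefore satisfy $F_0'=-2kG_0$ and $G_0'=2kF_0$. We scale $J$ so that
$F_0=\cos2k(\theta-\theta_*)$ and $G_0=\sin2k(\theta-\theta_*)$ with $\theta_*$
real. For $f\in\Sol(\nu)$ let $[f]=(\nu f,f')^{T}$. At fixed $\theta$, as
$\nu\to\infty$,
\begin{equation}
 [J(\nu)f]=\nu^\mu\Bigl(\Rot\bigl(2k(\theta-\theta_*)\bigr)+O(\nu^{-1})\Bigr)[f],
 \qquad
 \Rot(t)=\begin{pmatrix}\cos t&\sin t\\-\sin t&\cos t\end{pmatrix}.
 \label{eq:rot}
\end{equation}
Hence $W(Jf,Jg)=\Delta(\nu)W(f,g)$ with a monic polynomial $\Delta$ of degree
$2\mu$.

\subsection{Normalized solutions and spectral data}

Suppose that $M$ is bounded below and has $O(\sqrt E)$ eigenvalues below $E$.
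By interlacing, the same holds for the Dirichlet and Neumann problems on either
side of an interior point. By Krein's product formula, the Weyl functions at that
point are quotients of canonical products of genus zero in $E$
\cite[Section~3]{et}. Using these products as initial data gives a left solution
$\varphi(\theta,\nu)$ and a right solution $\chi(\theta,\nu)$ which are nontrivial
for every $\nu$ and, together with their $\theta$-derivatives, are real even entire
functions of exponential type in $\nu$. They are unique up to constant factors,
since a zero-free entire function of order less than one in $E$ is constant.

Put $D=W(\varphi,\chi)$. The Green function is
$-\varphi(\theta_<)\chi(\theta_>)/D$, and as a function of $E$, $D$ has simple
zeros at the eigenvalues $E_0<E_1<\cdots$. For $\nu\in\Lambda$ write
$\chi=\gamma(\nu)\varphi$ and $w(\nu)=\|\varphi(\cdot,\nu)\|^{-2}$. Taking residues
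of the Green function gives
\begin{equation}
 w=\frac{\gamma}{\partial_ED}=\frac{2\nu\gamma}{\partial_\nu D},
 \label{eq:w}
\end{equation}
the last expression for $\nu\neq0$. The \emph{spectral datum} of $M$ is the
sequence $(E_n,w_n)_{n\ge0}$, where the norming constants $w_n=w(\sqrt{E_n})$ are
taken up to a common positive factor.

\begin{lemma}\label{le:sector}
Fix $\theta\in I$ and let $\nu\to\infty$ in
$\Sigma=\{\pi/4\le\arg\nu\le3\pi/4\}$. Then
\begin{equation}
 \varphi'/\varphi\sim-i\nu,\qquad \chi'/\chi\sim i\nu,\qquad
 \varphi\chi/D\sim(2i\nu)^{-1}.
 \label{eq:weyl}
\end{equation}
The function $h=\partial_\nu\log\varphi$ is bounded, and
\begin{equation}
 \varphi(\theta,\nu+2k)/\varphi(\theta,\nu)=\exp\bigl(2kh(\theta,\nu)+O(\nu^{-1})\bigr).
 \label{eq:shift}
\end{equation}
The last two statements hold for $\chi$ as well.
\end{lemma}

\begin{proof}
The first two relations are the standard asymptotics of Weyl functions on nonreal
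rays in $E$ \cite[Lemma~9.19]{teschl}. They extend across the negative axis by
the Phragm\'en--Lindel\"of principle, because the poles are bounded below. The
third relation follows from them. The zeros $\xi_j$ of $\varphi(\theta,\cdot)$ in
the variable $E$ are real and satisfy $\xi_j\ge cj^2$ for large $j$. Thus
$h=\sum_j2\nu/(\nu^2-\xi_j)$ is $O\bigl(\sum_j|\nu|/(|\nu|^2+j^2)\bigr)=O(1)$ in a
slightly wider sector. Cauchy's estimate gives $\partial_\nu h=O(\nu^{-1})$, and
\eqref{eq:shift} follows.
\end{proof}

\section{Well-Poised Spectral Data}
\label{sec:main}

We now describe the data that occur and state the classification. For $k>0$ and a
finite list $\rho=(\rho_1,\dots,\rho_\mu)$ invariant under complex conjugation,
define
\begin{equation}
 \Wt_\rho(\nu)=\nu\prod_{j=1}^\mu
 \frac{\Gamma\bigl(\frac{\nu}{2k}+\frac{1+\rho_j}2\bigr)}
      {\Gamma\bigl(\frac{\nu}{2k}+\frac{1-\rho_j}2\bigr)},
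 \qquad\text{so that}\qquad
 \frac{\Wt_\rho(\nu+2k)}{\Wt_\rho(\nu)}
 =\frac{\nu+2k}{\nu}\prod_{j=1}^\mu\frac{\nu+k+k\rho_j}{\nu+k-k\rho_j}.
 \label{eq:W}
\end{equation}
Stirling's series and the symmetry $B_n(1-x)=(-1)^nB_n(x)$ of the Bernoulli
polynomials give an asymptotic expansion containing only even powers:
\begin{equation}
 \Wt_\rho(\nu)\sim C\,\nu^{1+\sum_j\rho_j}
 \bigl(1+d_1\nu^{-2}+d_2\nu^{-4}+\cdots\bigr),\qquad\nu\to+\infty .
 \label{eq:stirling}
\end{equation}

\begin{definition*}
Real numbers $E_0<E_1<\cdots$ and positive numbers $w_0,w_1,\dots$ form a
\emph{well-poised datum}, with length $L$, step $2k$ and parameters $\rho$, if
$2kL/\pi$ is a positive integer and, for all large $n$,
\begin{equation}
 E_n=\nu_n^2,\qquad \nu_n=\frac{\pi}{2L}(2n+1+\alpha+\beta),\qquad
 w_n=C\,\Wt_\rho(\nu_n),
 \label{eq:datum}
\end{equation}
where $C>0$, $\alpha=\frac12\sum_j\rho_j\ge-1$ and $\beta\ge-1$.
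\end{definition*}

In particular, any finite number of eigenvalues and norming constants may be
chosen freely.

\begin{theorem}\label{th:main}
\leavevmode
\begin{enumerate}
\item[(i)] $M$ has an admissible ladder of step $2k$ if and only if its spectral
datum is defined and is well-poised with step $2k$. The interval $I$ then has
length $L$.
\item[(ii)] Every well-poised datum is the spectral datum of exactly one operator
$M$, up to translation of $\theta$. For $L=\pi$, its potential is obtained from a
potential of the form \eqref{eq:det} by finitely many state-adding Darboux
transformations.
\item[(iii)] A primitive admissible ladder of order $\mu$ satisfies
\eqref{eq:Phi}. With a suitable choice of their signs, the same numbers
$\rho_1,\dots,\rho_\mu$ are parameters of the datum.
\end{enumerate}
\end{theorem}

The next section proves (iii) and the necessity in (i). Sufficiency is proved in
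Section~\ref{sec:suff}, and (ii) in Section~\ref{sec:exist}.

\section{From Ladder Operators to Spectral Data}
\label{sec:nec}

Let $J$ be an admissible ladder. The difficulty is that we know nothing about $V$
near the ends of $I$. We replace endpoint asymptotics by information on the
exponential types of $\varphi$ and $\chi$.

If $\Delta(\nu)\ne0$, then $J(\nu)$ is a bijection that preserves the left and
right lines, so $\nu\in\Lambda$ if and only if $\nu+2k\in\Lambda$. For nonzero
imaginary $\nu$, the number $(\nu+2k)^2$ is not real. Hence $\Lambda$ has only
finitely many imaginary points, and its real part is $2k$-periodic outside a
bounded set. Thus $M$ is bounded below and has $O(\sqrt E)$ eigenvalues below $E$,
and its spectral datum is defined.

Admissibility now means that $W(J(\nu)\varphi(\nu),\varphi(\nu+2k))$ and the
analogous Wronskian for $\chi$ vanish identically. This survives division by a
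polynomial, so we may take $J$ primitive. There are real entire functions $a,b$
with
\begin{equation}
 J(\nu)\varphi(\nu)=a(\nu)\varphi(\nu+2k),\qquad
 J(\nu)\chi(\nu)=b(\nu)\chi(\nu+2k).
 \label{eq:ab}
\end{equation}
Consequently
\begin{equation}
 a(\nu)b(\nu)D(\nu+2k)=\Delta(\nu)D(\nu),\qquad
 b(\nu)\gamma(\nu+2k)=a(\nu)\gamma(\nu),
 \label{eq:Dgamma}
\end{equation}
the second relation holding whenever $\nu$ and $\nu+2k$ lie in $\Lambda$.

\begin{lemma}\label{le:type}
The functions $a,b$ are polynomials of degree $\mu$ with leading coefficients
$\pm1$. The vectors $[\varphi]$ and $[\chi]$ at the point $\theta$ have exponential
types $\tau(\theta)=\theta+\mathrm{const}$ and
$\tilde\tau(\theta)=-\theta+\mathrm{const}$, and
\begin{equation}
 [\varphi](\nu+2k)=\bigl(\Rot(2k\tau)+O(\nu^{-1})\bigr)[\varphi](\nu),\qquad
 [\chi](\nu+2k)=\bigl(\Rot(-2k\tilde\tau)+O(\nu^{-1})\bigr)[\chi](\nu).
 \label{eq:rec}
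\end{equation}
Moreover $\log|\varphi|=\tau\operatorname{Im}\nu+o(|\nu|)$ and
$\log|\chi|=\tilde\tau\operatorname{Im}\nu+o(|\nu|)$ in $\Sigma$.
\end{lemma}

\begin{proof}
The function $a$ is an entire quotient of functions of exponential type, and it
vanishes only at zeros of $\Delta$. So it is a polynomial times $e^{c\nu}$ with
$c$ real. By Lemma~\ref{le:sector},
\[
 a(\nu)e^{2kh(\theta,\nu)}\sim F+G\varphi'/\varphi
 \sim\nu^\mu e^{-2ik(\theta-\theta_*)}\qquad\text{in }\Sigma .
\]
Since $h$ is bounded, $c=0$ and $\deg a=\mu$. It follows that $e^{2kh}$ has a
limit in $\Sigma$, and so does $h$ by connectedness. The partial fraction
expansion of $h$ on the imaginary axis shows that this limit is $-i\tau(\theta)$
with $\tau\ge0$. Integration gives the formula for $\log|\varphi|$.

In the variable $E$, both $\varphi$ and $\varphi'$ are canonical products with all
but finitely many zeros positive. Their types are therefore attained on the
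imaginary $\nu$-axis and equal $\tau$. If $a_0$ is the leading coefficient of $a$,
then $a_0e^{-2ik\tau(\theta)}=e^{-2ik(\theta-\theta_*)}$. This gives $a_0=\pm1$
and, with \eqref{eq:rot}, the recurrence \eqref{eq:rec}. The transfer matrix from
$\theta$ to $\theta'$ has type $|\theta-\theta'|$, so $\tau$ is continuous, and the
same identity shows that $\tau-\theta$ is constant. The proof for $b$ and $\chi$
is the same.
\end{proof}

We choose the sign of $J$ so that $a(\nu)=\prod_{j}(\nu+k+k\rho_j)$. This defines
$\rho$. For any function of $\nu$ put $f^*(\nu)=f(-\nu-2k)$.

\begin{lemma}\label{le:norm}
We have $J(-\nu-2k)J(\nu)=aa^*=bb^*=(-1)^\mu\Delta$ on $\Sol(\nu)$. In particular
\eqref{eq:Phi} holds. For large positive $\nu\in\Lambda$, the ratio
$w(\nu)/\Wt_\rho(\nu)$ depends only on $\nu$ modulo $2k$.
\end{lemma}

\begin{proof}
On $\Sol(\nu)$ the product has the form $\hat F+\hat G\partial_\theta$ with
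polynomial coefficients, and \eqref{eq:ab} gives
$\hat G\varphi'=(aa^*-\hat F)\varphi$. For each $\theta$ the function
$\varphi'/\varphi$ has infinitely many poles in $\nu$. Hence $\hat G=0$ and
$\hat F=aa^*$. Applying the product to $\chi$ gives $\hat F=bb^*$.

Let $\mathsf J(\nu)$ be the matrix of $J(\nu)$ in the coordinates $(f,f')$ at a
fixed point. We have shown that
$\mathsf J(-\nu-2k)=(aa^*/\Delta)\operatorname{adj}\mathsf J(\nu)$. Both matrices
are polynomial and, by primitivity, nowhere zero. So $aa^*/\Delta$ is constant,
and the leading coefficients show that it is $(-1)^\mu$. Putting $\nu=-N$ in the
product gives \eqref{eq:Phi}.

Finally, differentiate the first relation in \eqref{eq:Dgamma} at a point of
$\Lambda$ and use the second, together with \eqref{eq:w}. Whenever
$\nu(\nu+2k)\Delta(\nu)\ne0$ we get
\begin{equation}
 \frac{w(\nu+2k)}{w(\nu)}=\frac{\nu+2k}{\nu}\,\frac{a(\nu)^2}{\Delta(\nu)} .
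 \label{eq:pearson}
\end{equation}
This is the recurrence \eqref{eq:W}.
\end{proof}

In particular $w$ is polynomially bounded. So is $\tilde w=\|\chi\|^{-2}=w/\gamma^2$,
because $\gamma(\nu+2k)/\gamma(\nu)=\pm1+O(\nu^{-1})$.

\begin{lemma}\label{le:support}
After a translation, $I=(0,L)$ with $L<\infty$, $\tau(\theta)=\theta$ and
$\tilde\tau(\theta)=L-\theta$. Moreover $\sum w_n=\sum\tilde w_n=\infty$.
\end{lemma}

\begin{proof}
Let $f$ be even and entire, with $|f(\nu)|\le Ce^{\epsilon|\operatorname{Im}\nu|}$
and $\sum w_n|f_n|^2<\infty$, where $f_n=f(\sqrt{E_n})$. Put
$\varphi_n=\varphi(\cdot,\sqrt{E_n})$ and $u=\sum w_nf_n\varphi_n\in L^2(I)$. We
claim that $u=0$ on the set where $\tau>\epsilon$.

Fix $\theta$ in this set. The functions
\[
 \bigl((M-E)^{-1}u\bigr)(\theta)=\sum_n\frac{w_nf_n\varphi_n(\theta)}{E_n-E}
 \qquad\text{and}\qquad -\frac{f(\nu)\chi(\theta,\nu)}{D(\nu)}
\]
have the same poles and residues in $E$, by \eqref{eq:w}. The series converges
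absolutely because the Green function is square integrable in one variable.
After multiplication by $D$ both functions are entire of order at most $\frac12$
in $E$, so their difference is entire of order at most $\frac12$. As
$E\to\pm i\infty$, the series tends to zero by dominated convergence. The second
function tends to zero since $\chi/D\sim(2i\nu\varphi)^{-1}$ and $\tau>\epsilon$.
By Phragm\'en--Lindel\"of the two functions agree. Thus $(M-E)^{-1}u$ solves the
homogeneous equation where $\tau>\epsilon$, which proves the claim.

Take $f=(\nu^{-1}\sin(\epsilon\nu/p))^p$ with $p$ large and $\epsilon$ small. Then
$u\ne0$, so $\inf\tau\le\epsilon$. Hence $\inf\tau=0$, and likewise
$\inf\tilde\tau=0$. With Lemma~\ref{le:type} this proves the first assertion. If
$\sum w_n$ were finite, then $f=1$ and $\epsilon=0$ would give a nonzero $u$
vanishing on all of $I$. The same argument applies to $\tilde w_n$.
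\end{proof}

So far $\Lambda$ could consist of several unrelated progressions with unrelated
weights. We now exclude this.

\begin{lemma}\label{le:spacing}
The large positive points of $\Lambda$ form one arithmetic progression of
difference $\pi/L$, and $w/\Wt_\rho$ is constant on them.
\end{lemma}

\begin{proof}
Fix $0<\epsilon<\min(L/2,\pi/2k)$. Let $v(\nu)$ be the vector $[\varphi]$ at
$\theta=\epsilon$, and let $t_n$ be the maximum of $|v|$ on $[2kn,2k(n+1)]$. By
\eqref{eq:rec}, $t_{n+1}/t_n=1+O(1/n)$, so $t_m/t_n\le C(1+|m-n|)^d$ for some $d$.
Since $|v|$ is even, the functions $v_n(z)=v(2kn+z)/t_n$ are $O((1+|z|)^d)$ on the
real axis, uniformly in $n$. They have type $\epsilon$, so
Phragm\'en--Lindel\"of gives the uniform bound
\[
 |v_n(z)|\le C(1+|z|)^de^{\epsilon|\operatorname{Im}z|}.
\]
A subsequence converges locally uniformly. The limit $v_\infty$ has maximum norm
one on $[0,2k]$ and satisfies $v_\infty(z+2k)=\Rot(2k\epsilon)v_\infty(z)$. Thus
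$\Rot(-\epsilon z)v_\infty(z)$ is $2k$-periodic and of type at most
$2\epsilon<\pi/k$. It is therefore a constant real unit vector.

In the same way, along a further subsequence and with suitable $\tilde t_n>0$,
the vector $[\chi](2kn+z)/\tilde t_n$ at $\theta=L-\epsilon$ tends to
$\Rot(-\epsilon z)\mathbf b$ with a real unit vector $\mathbf b$. On the compact
interval $[\epsilon,L-\epsilon]$ the transfer matrix is
$\Rot(\nu(L-2\epsilon))+O(\nu^{-1})$ for bounded $\operatorname{Im}\nu$. Along a
further subsequence, $[\varphi](2kn+z)/t_n$ at $\theta=L-\epsilon$ therefore tends
to $\Rot((L-\epsilon)z)\mathbf a$ with a real unit vector $\mathbf a$. Taking
determinants, we obtain
\[
 \frac{\nu D(\nu)}{t_n\tilde t_n}\bigg|_{\nu=2kn+z}\longrightarrow\sin(Lz+\delta)
\]
locally uniformly, with $\delta$ real.

In a bounded region, the zero set of the left side does not depend on $n$ once
$n$ is large. By Hurwitz's theorem it is the zero set of $\sin(Lz+\delta)$. This
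proves the first assertion. At each such zero $z$ we have
$|\gamma|\sim\tilde t_n/t_n$ and $|\nu\,\partial_\nu D|\sim Lt_n\tilde t_n$. By
\eqref{eq:w}, $w(2kn+z)\sim2(2kn)^2/(Lt_n^2)$, which does not depend on $z$. In
view of \eqref{eq:stirling}, the constants of Lemma~\ref{le:norm} are all equal.
\end{proof}

Since the progression is $2k$-periodic, $2kL/\pi$ is an integer. We have obtained
\eqref{eq:datum}, with $\alpha=\frac12\sum\rho_j$ and with $\beta$ defined by the
position of the progression. Put $\lambda=(\alpha+\beta+1)/2$. Comparison of zeros
gives
\begin{equation}
 D(\nu)=\frac{Q(\nu^2)}{\Gamma(\lambda+L\nu/\pi)\,\Gamma(\lambda-L\nu/\pi)},
 \label{eq:D}
\end{equation}
where $Q$ is rational with a finite nonzero limit at infinity. By the reflection
formula, $|\partial_ED(E_n)|\asymp n^{-2\lambda}$. Now $w_n\asymp n^{2\alpha+1}$ and
$w\tilde w=(\partial_ED)^{-2}$, so $\tilde w_n\asymp n^{2\beta+1}$. The divergence
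of the two series in Lemma~\ref{le:support} gives $\alpha,\beta\ge-1$. This proves
(iii) and the necessity in (i).

\section{From Spectral Data to Ladder Operators}
\label{sec:suff}

For the converse we prescribe the action of $J$ on $\varphi$ and $\chi$ and show
that its coefficients are polynomials.

Suppose that the datum of $M$ is well-poised. Define
\begin{equation}
 a=\prod_{j=1}^\mu(\nu+k+k\rho_j),\qquad \Delta=(-1)^\mu aa^*,\qquad
 b=\frac{\Delta(\nu)D(\nu)}{a(\nu)D(\nu+2k)} .
 \label{eq:defab}
\end{equation}
By \eqref{eq:D} and the integrality of $2kL/\pi$, the function $b$ is rational and
$O(\nu^\mu)$. As $D$ is even, $bb^*=aa^*$. Equation \eqref{eq:pearson} holds for
large positive $\nu\in\Lambda$, and with \eqref{eq:w} it gives
\begin{equation}
 b(\nu)\gamma(\nu+2k)=a(\nu)\gamma(\nu).
 \label{eq:match}
\end{equation}
Since $\gamma$ is even and $a^*/b^*=b/a$, this relation at $\nu$ implies the same
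relation at $-\nu-2k$. So it holds at all but finitely many points of $\Lambda$.

Let a subscript $+$ denote evaluation at $\nu+2k$, and put
\begin{equation}
 F=\frac{a\varphi_+\chi'-b\chi_+\varphi'}{D},\qquad
 G=\frac{b\chi_+\varphi-a\varphi_+\chi}{D}.
 \label{eq:FG}
\end{equation}
Then $F+G\partial_\theta$ sends $\varphi$ to $a\varphi_+$ and $\chi$ to $b\chi_+$.
Both numerators vanish wherever \eqref{eq:match} holds. Hence there is a nonzero
real polynomial $q(\nu)$, independent of $\theta$, for which $qF$ and $qG$ are
entire, necessarily of exponential type.

By Lemma~\ref{le:sector} and complex conjugation, $F=O(\nu^\mu)$ and
$G=O(\nu^{\mu-1})$ on the four rays $\arg\nu=\pm\pi/4,\pm3\pi/4$. By the theorems of
Phragm\'en--Lindel\"of and Liouville, $qF$ and $qG$ are polynomials. Their
coefficients are real, and they are smooth in $\theta$ by interpolation in $\nu$.
Thus $q(F+G\partial_\theta)$ is an admissible ladder. By Lemma~\ref{le:type}, whose
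proof does not use primitivity, its order is $\mu+\deg q$. This completes the proof
of (i).

\section{Construction of the Potentials}
\label{sec:exist}

It remains to prove (ii). Uniqueness follows from Eckhardt's theorem
\cite[Corollary~4.3]{eck}: if two Schr\"odinger operators with separated boundary
conditions have real entire left solutions of order less than one in $E$, and the
associated spectral measures agree, then the operators agree up to translation.
Here the spectral measure is $\sum w_n\delta_{E_n}$.

For existence we scale $\theta$ so that $L=\pi$. We first deform the norming
constants of a P\"oschl--Teller operator and then insert the remaining levels.

\subsection{Isospectral deformation}

Let $\alpha,\beta\ge1$ and $\nu_n=n+(\alpha+\beta+1)/2$. The operator $M_0$ with
potential
\[
 V_0(\theta)=\frac{\alpha^2-\frac14}{4\sin^2(\theta/2)}
            +\frac{\beta^2-\frac14}{4\cos^2(\theta/2)},\qquad0<\theta<\pi,
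\]
is limit point at both ends. Its eigenvalues are $\nu_n^2$, and its orthonormal
eigenfunctions
\[
 e_n\propto\sin^{\alpha+1/2}(\theta/2)\cos^{\beta+1/2}(\theta/2)\,
 P_n^{(\alpha,\beta)}(\cos\theta)
\]
are uniformly bounded \cite[Chapter~7]{szego}. The normalized solutions
$\varphi_0,\chi_0$ are hypergeometric functions, and the Jacobi norms give
$w_n^0=\Wt_{(\alpha+\beta,\alpha-\beta)}(\nu_n)$ with $k=\frac12$.

\begin{proposition}\label{pr:GL}
Let $c_n>-1$ have an asymptotic expansion $c_n\sim\sum_{j\ge1}d_j\nu_n^{-2j}$. Then
\begin{equation}
 V(\theta)=V_0(\theta)-2\frac{d^2}{d\theta^2}\log\det
 \Bigl(\delta_{mn}+c_m\int_0^\theta e_me_n\Bigr)_{m,n\ge0}
 \label{eq:det}
\end{equation}
is real and smooth on $(0,\pi)$ and limit point at both ends. Its spectral datum
is $(\nu_n^2,(1+c_n)w_n^0)$. For every $E$,
\begin{equation}
 |\varphi|\asymp\theta^{\alpha+1/2}\quad(\theta\to0),\qquad
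 |\chi|\asymp(\pi-\theta)^{\beta+1/2}\quad(\theta\to\pi).
 \label{eq:ends}
\end{equation}
\end{proposition}

\begin{proof}
The kernel $\Omega(x,y)=\sum c_ne_n(x)e_n(y)$ is continuous on $[0,\pi]^2$ and of
trace class. We have $1+\Omega\ge\inf(1+c_n)>0$ on $L^2(0,\pi)$, and hence on every
$L^2(0,\theta)$. The Gelfand--Levitan equation
\begin{equation}
 \Ker(\theta,y)+\Omega(\theta,y)+\int_0^\theta\Ker(\theta,t)\Omega(t,y)\,dt=0,
 \qquad0\le y\le\pi,
 \label{eq:GL}
\end{equation}
therefore has a unique solution, which is uniformly bounded. The determinant in
\eqref{eq:det} is the positive Fredholm determinant of $1+\Omega$ on
$L^2(0,\theta)$. Its logarithmic derivative is $\sigma(\theta)=-\Ker(\theta,\theta)$,
so $V=V_0-2\sigma'$.

\emph{Smoothness.} For any $p$, the kernel $\Omega$ is the kernel of
$\sum_{j\le p}d_jM_0^{-j}$ plus a series with coefficients $O(n^{-2p-2})$. For
$y\le x$, the first part is a combination of $E$-derivatives of the Green
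function. It is a finite sum of products $f(y)g(x)$, with $f,g$ smooth on
$(0,\pi)$ and $f$ bounded near $0$. The second part can be differentiated $2p$
times in variables confined to a compact subset of $(0,\pi)$, since
$e_n^{(i)}=O(n^i)$ there.

Fix $\theta_0$ and a smooth function $\eta$ that vanishes near $0$ and has
$\eta(\theta_0)=1$. For $\theta$ near $\theta_0$, the map
$\zeta_\theta(s)=s+(\theta-\theta_0)\eta(s)$ is an increasing diffeomorphism of
$[0,\theta_0]$ onto $[0,\theta]$. Substitute it for $y$ and $t$ in \eqref{eq:GL}. It
preserves the order of the two variables and fixes a neighbourhood of $0$. Hence
the new kernel and the new inhomogeneous term are smooth in $\theta$ in the
supremum norm. The equation is invertible on $C[0,\theta_0]$, so its solution is
smooth in $\theta$. In particular $\sigma$ is smooth.

\emph{Solutions.} Put $u_n=e_n+\int_0^\theta\Ker(\theta,y)e_n(y)\,dy$, so that
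$\Ker(\theta,y)=-\sum c_nu_n(\theta)e_n(y)$, and define
\begin{equation}
 \varphi=\varphi_0+\int_0^\theta\Ker(\theta,y)\varphi_0(y)\,dy,\qquad
 \chi=\chi_0-\int_\theta^\pi\Ker(\theta,y)\chi_0(y)\,dy .
 \label{eq:transform}
\end{equation}
Suppose first that only finitely many $c_n$ are nonzero. The double commutation
formula \cite{pt,gt} states that $f\mapsto f-\sum c_nu_nW(e_n,f)/(E_n-E)$ takes
solutions for $V_0$ at energy $E$ to solutions for $V$. The two functions in
\eqref{eq:transform} are the images of $\varphi_0$ and $\chi_0$.

In general, truncate the sequence $c_n$. The truncated kernels $\Ker$ converge
uniformly, and so the corresponding $\sigma,\varphi,\chi$ converge locally
uniformly. The Schr\"odinger equation is equivalent to
\[
 f'=g-2\sigma f,\qquad g'=(V_0-E-4\sigma^2)f+2\sigma g,
\]
which does not contain $\sigma'$. By continuous dependence on the coefficients,
the limits $\varphi,\chi$ solve the equation with potential $V$.

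\emph{Spectral datum.} Since $\Ker$ is bounded, \eqref{eq:transform} gives
\eqref{eq:ends} and shows that $\varphi,\chi$ have exponential type. If $E$ is not
one of the $\nu_n^2$, it also gives $|\chi|\asymp\theta^{1/2-\alpha}$ at $0$ and
$|\varphi|\asymp(\pi-\theta)^{1/2-\beta}$ at $\pi$. Thus both ends are limit point,
and $D(E)\ne0$. The Green function is meromorphic, so the resolvent is compact.

At $E=\nu_n^2$ write $\varphi_0=se_n$ and $\chi_0=\gamma_n^0se_n$. From
$\int_0^\pi\Ker e_n=-c_nu_n$ we get $\varphi=su_n$ and
$\chi=(1+c_n)\gamma_n^0su_n$. So $D$ has the same zeros as the function $D_0$ of
$M_0$, and $D/D_0$ is constant. By \eqref{eq:w}, $w_n$ is proportional to
$(1+c_n)w_n^0$.
\end{proof}

\subsection{Insertion of bound states}

\begin{lemma}\label{le:darboux}
Let $M$ on $(0,\pi)$ have spectral datum $(E_n,w_n)_{n\ge1}$ and satisfy
\eqref{eq:ends} with $\alpha,\beta\ge0$. Let $E_0<E_1$ and $w_0>0$. Then a Darboux
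transform of $M$ with smooth potential has the datum consisting of $(E_0,w_0)$ and
$(E_n,w_n/(E_n-E_0))_{n\ge1}$. If $\alpha,\beta>0$, it satisfies \eqref{eq:ends} with
indices $\alpha-1,\beta-1$.
\end{lemma}

\begin{proof}
Below the spectrum $\varphi$ and $\chi$ have no zeros, and we take them positive at
$E_0$. Then $D(E_0)<0$. For $s>0$ put
\[
 \psi=s\varphi(E_0)+\chi(E_0),\qquad \hat V=V-2(\log\psi)'',\qquad Af=W(\psi,f)/\psi .
\]
The functions $A\varphi$ and $A\chi$ are solutions for $\hat V$. They have
exponential type and are nontrivial for every $E$. For solutions $f,g$ at energies
$E,E'$ one has
\begin{equation}
 W(Af,Ag)=(E-E_0)f\,Ag-(E'-E_0)g\,Af .
 \label{eq:WA}
\end{equation}

By reduction of order, $\psi\asymp\theta^{1/2-\alpha}$ near $0$ if $\alpha>0$, and
$\psi\asymp\theta^{1/2}|\log\theta|$ if $\alpha=0$. The derivative
$(E_0-E)\psi\varphi$ of $W(\psi,\varphi)$ is integrable near $0$, so this Wronskian
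has a limit there. Hence $A\varphi=O(1/\psi)$ is square integrable near $0$. If
$\alpha>0$ the limit is nonzero. Otherwise $(\varphi/\psi)'=o(\theta^{2\alpha-1})$,
which contradicts $|\varphi/\psi|\asymp\theta^{2\alpha}$. In this case
$|A\varphi|\asymp\theta^{\alpha-1/2}$.

By \eqref{eq:WA}, $W(A\varphi(E),A\varphi(E'))\to0$ at $0$. Thus all $A\varphi(E)$
satisfy one self-adjoint boundary condition, if one is needed. The same holds for
$A\chi$ at $\pi$. This defines the new operator.

Again by \eqref{eq:WA}, its function $D$ is $(E-E_0)D$. The values of $\gamma$ at
the old eigenvalues are unchanged, and $A\psi=0$ gives $\gamma=-s$ at $E_0$. By
\eqref{eq:w}, the norming constants are $w_n/(E_n-E_0)$ and $-s/D(E_0)$. The latter
takes every positive value.
\end{proof}

Now take any well-poised datum. Choose $p\ge2$ so that \eqref{eq:datum} holds for
$n\ge p$. Delete the first $p$ levels and multiply the remaining $w_n$ by
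$\prod_{i<p}(E_n-E_i)$. The remaining eigenvalues are those of $M_0$ with indices
$\alpha+p,\beta+p\ge1$. By \eqref{eq:stirling}, after multiplication by a constant,
the new weights have the form $(1+c_n)w_n^0$ required in
Proposition~\ref{pr:GL}. We apply that proposition and then insert
$E_{p-1},\dots,E_0$ by Lemma~\ref{le:darboux}. Before each insertion the indices
are at least $\alpha+1\ge0$ and $\beta+1\ge0$. This proves (ii) and completes the
proof of Theorem~\ref{th:main}.

\section{Superintegrable Extensions}
\label{sec:2d}

We turn to two dimensions. A symmetry of the full Hamiltonian gives information
about eigenfunctions only, so we first show that such information implies
admissibility.

We say that $M$ on $(0,L)$ \emph{obeys Weyl's law} if it is bounded below and has
$(L/\pi+o(1))\sqrt E$ eigenvalues below $E$. By Sturm comparison this holds, for
all separated boundary conditions, whenever $V\ge-C-1/(4d^2)$, where $d$ is the
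distance to the nearer end. It also holds for every operator in
Theorem~\ref{th:main}.

\begin{proposition}\label{pr:weak}
Let $M$ obey Weyl's law and let $J$ be a ladder. Suppose that, for $\nu$ in a subset
of $\Lambda$ of positive upper density, $J(\nu)$ maps the eigenfunction in
$\Sol(\nu)$ to an eigenfunction or to zero. Then $J$ is admissible. In particular,
one infinite chain of eigenfunctions connected by $J$ suffices.
\end{proposition}

\begin{proof}
The counting functions of the Dirichlet problems on $(0,\theta)$ and $(\theta,L)$
add up to that of $M$, within a bounded error. By comparison with compact
subintervals they are at least $(\theta/\pi+o(1))\sqrt E$ and
$((L-\theta)/\pi+o(1))\sqrt E$. Hence equality holds in both cases, and the
canonical products $\varphi(\theta,\cdot)$ and $\varphi'(\theta,\cdot)$ have type
$\theta$.

The entire function $W(J(\nu)\varphi(\nu),\varphi(\nu+2k))$ is independent of
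$\theta$ and has type at most $2\theta$ for each $\theta$. So it has type zero. Its
zeros have positive upper density, and by Jensen's formula it vanishes
identically. The right end is treated in the same way.
\end{proof}

Let $M>0$, and let $\Lambda_+$ be the positive part of $\Lambda$. In the sector
$r>0$, $0<\theta<L$ consider
\begin{equation}
 H=\frac12\Bigl(-\partial_r^2-\frac1r\partial_r+\frac{M}{r^2}\Bigr)+U(r),
 \qquad U=\tfrac12\omega^2r^2\quad\text{or}\quad U=-\kappa/r,
 \label{eq:H}
\end{equation}
with $\omega,\kappa>0$ and the Friedrichs condition at $r=0$. The bound states are
$R_{n,\nu}(r)\Theta_\nu(\theta)$, where $n\ge0$, $\nu\in\Lambda_+$ and
$\Theta_\nu=\varphi(\cdot,\nu)$. With $\varrho=\kappa/(n+\nu+\frac12)$, the radial
factors and energies are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllc}
\hline
Model & $R_{n,\nu}$ & Energy & $\ell$\\
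\hline
Oscillator & $r^\nu e^{-\omega r^2/2}L_n^{\nu}(\omega r^2)$ & $\omega(2n+1+\nu)$ & $1$\\
Coulomb & $r^\nu e^{-\varrho r}L_n^{2\nu}(2\varrho r)$ & $-\varrho^2/2$ & $\frac12$\\
\hline
\end{tabular}
\end{center}
In both cases the energy depends only on $\nu+2\ell n$.

A \emph{hidden symmetry} is a differential operator $Y$ of any finite order, with
smooth coefficients in the open sector, that maps each eigenspace of $H$ into
itself and does not commute with $M$ on all of them.

\begin{theorem}\label{th:2d}
Let $M>0$ obey Weyl's law. The Hamiltonian \eqref{eq:H} has a hidden symmetry if
and only if $L/\pi$ is rational and the spectral datum of $M$ is well-poised. In
that case the energies are given by the table with
$\nu=\frac{\pi}{2L}(2j+1+\alpha+\beta)$, except for finitely many values of the
angular quantum number $j$.
\end{theorem}

\begin{proof}
Let $Y$ be a hidden symmetry. We may take it real. Fix $n$, and let $g$ be the
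exponential factor in $R_{n,\nu}$. For $f\in\Sol(\nu)$,
\[
 Y(R_{n,\nu}f)=r^\nu g\,T(r,\nu)f,\qquad T=F+G\partial_\theta,
\]
where $F,G$ are polynomials in $\nu$ with coefficients smooth in $(r,\theta)$. In
the Coulomb case this holds after multiplying $T$ by a power of $n+\nu+\frac12$.
The factor $g$ is the same throughout an eigenspace. So for $\nu\in\Lambda_+$
there is a finite expansion
\begin{equation}
 T(r,\nu)\Theta_\nu=\sum_{j\ge-n}C_j(\nu)\,r^{-2\ell j}P_{j,\nu}(r)\,\Theta_{\nu-2\ell j},
 \label{eq:expand}
\end{equation}
with polynomials $P_{j,\nu}$ that do not vanish at $r=0$.

Evaluate \eqref{eq:expand} at a point $\theta$ where no eigenfunction vanishes. As
$\nu$ varies, the left side stays in a finite-dimensional space of functions of
$r$. Laurent polynomials with different lowest exponents are linearly
independent. Hence only indices $j\le j_0$ occur, with $j_0\geq0$ independent of $\nu$.

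On $\Sol(\nu)$, the operator $\prod_{j=-n}^{j_0}(M-(\nu-2\ell j)^2)\,T$ reduces to
$\hat F+\hat G\partial_\theta$ with polynomial coefficients, and it annihilates
$\Theta_\nu$ for all $\nu\in\Lambda_+$. Thus $\hat G$ vanishes at the zeros of
$\Theta_\nu$. These zeros become dense as $\nu\to\infty$, so $\hat G$ cannot have a
nonzero leading coefficient in $\nu$. Hence $\hat G=0$, and then $\hat F=0$. It
follows that
\[
 J_j(\nu)=\prod_{\substack{-n\le i\le j_0\\ i\ne j}}\bigl(M-(\nu-2\ell i)^2\bigr)\,T(r,\nu)
\]
maps $\Sol(\nu)$ into $\Sol(\nu-2\ell j)$ for all $\nu$.

Suppose that $J_j=0$ for all $j\ne0$ and all $n,r$. Then $(M-\nu^2)T$ vanishes on
$\Sol(\nu)$ for large $\nu$, and hence for all $\nu$. So $Y$ commutes with $M$ on
the bound states, a contradiction. Therefore, for some $n$, $r$ and $j\ne0$, either
$J_j(\nu)$ or $J_j(-\nu)$ is a ladder of step $2\ell|j|$. By \eqref{eq:expand} it
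satisfies the hypothesis of Proposition~\ref{pr:weak}. By Theorem~\ref{th:main},
the datum is well-poised and $2\ell|j|L/\pi$ is an integer.

Conversely, let $L/\pi$ be rational and the datum well-poised. There is an
admissible ladder with rational $k$, say $qk=p\ell$ with positive integers $p,q$.
We use the integrals $X_\pm=J_\pm^qK_\pm^{(p)}$ of \cite[Section~7]{parr}. Here
$K_\pm^{(p)}$ are the $p$-fold products of the radial shifts
\[
 H+(N+1)(r^{-1}\partial_r-Nr^{-2})\qquad\text{or}\qquad
 \kappa+(N+\tfrac12)(\partial_r-N/r)
\]
and of their images under $N\mapsto-N$. The sum $X_++X_-$ is even in $N$, so it is
a differential operator.

For large $\nu\in\Lambda_+$, admissibility shows that $X_\pm$ maps
$R_{n,\nu}\Theta_\nu$ to a multiple of $R_{n\mp p,\nu\pm2p\ell}\Theta_{\nu\pm2p\ell}$,
read as zero if $n\mp p<0$. For $X_-$ the multiple is nonzero. Multiply
$X_++X_-$ on the right by a polynomial in $M$ that vanishes at the finitely many
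remaining eigenvalues. The result is a hidden symmetry.
\end{proof}

Together with Theorem~\ref{th:main}(ii), this lists all such systems and their
spectra. We next examine the simplest members of the list.

\section{Explicit Families and Painlev\'e VI}
\label{sec:pvi}

In this section $L=\pi$ and $k=\frac12$. We consider data with no exceptional
levels:
\begin{equation}
 E_n=\nu_n^2,\qquad\nu_n=n+\frac{1+\rho_1}2,\qquad
 w_n=C\,\nu_n\prod_{j=1}^\mu
 \frac{\Gamma\bigl(n+1+\frac{\rho_1+\rho_j}2\bigr)}
      {\Gamma\bigl(n+1+\frac{\rho_1-\rho_j}2\bigr)},\qquad n\ge0 .
 \label{eq:pure}
\end{equation}
With $s=\rho_2+\dots+\rho_\mu$, the indices are $\alpha=(\rho_1+s)/2$ and
$\beta=(\rho_1-s)/2$.

\begin{proposition}\label{pr:family}
Let the $\rho_j$ be real, with $\rho_1\ge2+\sum_{j\ge2}|\rho_j|$. Let $V_\rho$ be the
potential \eqref{eq:det} with
\[
 1+c_n=\frac{\Gamma(\nu_n+\frac{1-s}2)}{\Gamma(\nu_n+\frac{1+s}2)}
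 \prod_{j=2}^\mu\frac{\Gamma(\nu_n+\frac{1+\rho_j}2)}{\Gamma(\nu_n+\frac{1-\rho_j}2)} .
\]
Then $V_\rho$ is smooth on $(0,\pi)$ and has the datum \eqref{eq:pure}. It has an
admissible ladder of step one and order $\mu$ with norm polynomial \eqref{eq:Phi}.
If $\rho_i+\rho_j\ne0$ for all $i,j$, then no admissible ladder of step one has lower
order, and this ladder is primitive.
\end{proposition}

\begin{proof}
We have $\alpha,\beta\ge1$ and $c_n>-1$, so Proposition~\ref{pr:GL} applies. In
\eqref{eq:D} the factor $Q$ is constant, and \eqref{eq:defab} gives the polynomial
\[
 b=-(\nu+k+k\rho_1)\prod_{j\ge2}(\nu+k-k\rho_j).
\]
Relation \eqref{eq:match} holds at $\nu_n$ and at $-\nu_{n+1}$ for all $n\ge0$. At
the one remaining zero $-\nu_0$ of $D$, both $a$ and $b$ vanish. All these zeros are
simple. So the functions \eqref{eq:FG} are entire and we may take $q=1$. The norm
polynomial follows from $aa^*=bb^*$.

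By \eqref{eq:pearson}, the rational function $a^2/\Delta$ is determined by the datum
and is the same for every primitive admissible ladder of step one. Its degree is at
most the order of that ladder. Under the last hypothesis its degree is $\mu$.
\end{proof}

For $\mu=1,2$ we have $c_n=0$ and recover the P\"oschl--Teller potentials. For
$\mu=4$ we use the result of \cite[Section~6]{parr}. A potential with a primitive
fourth-order ladder satisfying \eqref{eq:Phi} is either a translated
P\"oschl--Teller potential, or is expressed rationally through
$x=\cos^2k\theta$, a solution $y(x)$ of Painlev\'e VI and $y'(x)$. Up to signs,
integer shifts and the ordering of the $\rho_j$, the four exponents of that
equation are $(\rho_1\pm\rho_2)/2$ and $(\rho_3\pm\rho_4)/2$.

\begin{theorem}\label{th:pvi}
Let $\rho_1,\dots,\rho_4$ be real, with $\rho_i\notin\mathbb Z$ and
$\rho_i\pm\rho_j\notin2\mathbb Z$ for $i\ne j$.
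\begin{enumerate}
\item[(i)] If $M$ on $(0,\pi)$ has a primitive admissible ladder of step one and
order four with norm polynomial \eqref{eq:Phi}, then its datum is \eqref{eq:pure}
after reordering the $\rho_j$ and changing their signs. There are at most $64$ such
operators.
\item[(ii)] If $\rho_1\ge2+|\rho_2|+|\rho_3|+|\rho_4|$, then $V_\rho$ is one of them
and is a Painlev\'e VI potential. If in addition $1,\rho_1,\dots,\rho_4$ are linearly
independent over $\mathbb Q$, the solution $y$ is neither algebraic nor of Riccati
type.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Choose the signs so that $a=\prod(\nu+k+k\rho_j)$. Since $bb^*=aa^*$, we have
$b=b_0\prod(\nu+k+k\rho_j')$ with $b_0=\pm1$ and $\rho_j'=\pm\rho_j$. Let
$S=\{j:\rho_j'=\rho_j\}$. By \eqref{eq:Dgamma},
\[
 \frac{D(\nu+1)}{D(\nu)}=b_0\prod_{j\in S}\frac{\nu+k-k\rho_j}{\nu+k+k\rho_j}.
\]
The zeros and poles on the right are distinct modulo one. So each $j\in S$
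contributes its own progression $(1+\rho_j)/2+\mathbb N_0$ to $\Lambda$. By
Lemma~\ref{le:spacing}, $|S|\le1$.

Suppose that $S$ is empty. Then the zeros of the even function $D$ are simple and
form one class modulo one, so $D\propto\cos\pi\nu$ and $b_0=-1$. But
$\gamma(\frac12)=\gamma(-\frac12)$ gives $a(-\frac12)=b(-\frac12)$, which means
$b_0=1$. This is a contradiction.

Hence $S=\{1\}$ after reordering. The displayed equation then shows that
$\Lambda=\{\pm\nu_n\}$, with $\nu_n$ as in \eqref{eq:pure}, because any other zero
would generate a second progression. Equation \eqref{eq:pearson} holds at every
$\nu_n$ and gives the weights. The datum is fixed by the $16$ choices of signs and
the $4$ choices of the distinguished index, and it determines $M$.

(ii) Proposition~\ref{pr:family} provides the ladder. If $V_\rho$ were a translated
P\"oschl--Teller potential, then \eqref{eq:ends} would force $V_\rho=V_0$. But $M_0$
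has an admissible ladder of step one and order two, contrary to the last statement
of that proposition. So $V_\rho$ comes from a solution of Painlev\'e VI. Riccati
solutions \cite{watanabe} and algebraic solutions \cite{lt} exist only if the
exponents satisfy a nontrivial affine relation over $\mathbb Q$.
\end{proof}

For fixed parameters, Painlev\'e VI has a two-parameter family of solutions. By
Proposition~\ref{pr:weak}, consider any pole-free real member with a primitive
ladder, and any self-adjoint realization obeying Weyl's law. Unless it is one of the
finitely many operators in Theorem~\ref{th:pvi}(i), the ladder generates no
infinite chain of bound states.

\section{Conclusions and outlook}
\label{sec:end}

Requiring a generalized ladder operator to respect the boundary conditions reduces
the nonlinear determining equations, at every order, to the first-order recurrence
\eqref{eq:pearson}. This yields all admissible potentials and explains the form
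\eqref{eq:Phi} of their norm polynomials. Under Weyl's law, it also shows that a
hidden symmetry of an oscillator or Coulomb system in polar coordinates forces the
TTW or PW spectrum, up to finitely many radial towers whose positions are
arbitrary. Such spectra are realized by nonclassical Painlev\'e VI transcendents,
and by families with any number of parameters.

Some questions lie outside these results. We have not treated potentials with
interior poles, coupled boundary conditions, or the free radial problem, which has
no bound states. We have also not computed the spectra of the Painlev\'e VI
Hamiltonians whose ladders are not admissible.

\end{document}
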